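\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Random Multi-Overlap Structures for $p$-XOR-SAT:\\
the variational principle holds only for even $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized bound, the extended variational principle and the
M\'ezard--Parisi formula are known for the diluted $p$-spin glass (weighted
$p$-XOR-SAT) with symmetric couplings when $p$ is even. We prove that all three
are false for every odd $p\ge3$. We give a connectivity and a symmetric coupling
with two magnitudes such that, for every $\beta\ge1$, a one-step ultrametric
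structure violates the bound by an amount proportional to $\beta$. The failure
therefore extends to the ground state energy. The proof solves exactly a model
with hard and soft clauses, and then deforms its solution in a direction given
by the Borsuk--Ulam theorem.
\end{abstract}

\noindent{\em Key words and phrases:} optimization problems, diluted spin
glasses, replica symmetry breaking, M\'ezard--Parisi formula, odd interactions.

\section{Introduction}

Aizenman, Sims and Starr \cite{ass} wrote the free energy of the
Sherrington--Kirkpatrick model as an infimum over overlap structures. De Sanctis
\cite{lds1,lds} did the same for diluted models by means of Random Multi-Overlap
Structures (RaMOSt), and obtained a generalized bound and an extended variational
principle for K-SAT and $p$-XOR-SAT with $K$ and $p$ even. For the hierarchical
structures of M\'ezard and Parisi \cite{mp}, the bound is due to Franz and Leone
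\cite{fl} and to Panchenko and Talagrand \cite{pt}. The matching bound was
recently proved by Panchenko \cite{pan} and by OpenAI \cite{oai}. Thus the
M\'ezard--Parisi formula is now a theorem for K-SAT with any $K$, and for
$p$-XOR-SAT with even $p$.

The new matching bound holds for every $p$. The only missing ingredient for odd
$p$ was therefore the Franz--Leone bound, a question already discussed in
\cite{fl,flt}. In the fully connected $p$-spin model Talagrand \cite{tal}
removed the parity assumption by showing that overlaps are asymptotically
non-negative, and Barra and De Sanctis \cite{bds} proposed a similar route for
diluted models. Here we show that the assumption cannot be removed: the bound is
false for every odd $p\ge3$. This determines exactly the values of $p$ for which
the theorems of \cite{lds} and the M\'ezard--Parisi formula hold for all bounded
symmetric couplings.

The counterexample uses the description of XOR-SAT clusters through the core and
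the backbone \cite{cdmm,mrz,ikkm}. A small density of soft clauses turns these
clusters into a Random Energy Model \cite{der}, which we solve. Its solution is
a one-step structure that is symmetric under spin reversal. For odd $p$ the
symmetry can be broken in a way that lowers the numerator of the trial function
and leaves the denominator unchanged.

\section{Model, Notations, Definitions}

Let $P_\lambda$ denote a Poisson variable of mean $\lambda$. Let $J_\nu$ be
independent copies of a symmetric variable $J$, and let the indices $i^j_\nu$ be
independent and uniform on $\{1,\dots,N\}$. For $\sigma\in\{-1,1\}^N$ put
\[
H_N(\sigma)=\sum_{\nu=1}^{P_{\alpha N}}
\bigl(|J_\nu|-J_\nu\sigma_{i^1_\nu}\cdots\sigma_{i^p_\nu}\bigr),\qquad
Z_N=\sum_\sigma e^{-\beta H_N(\sigma)},\qquad F_N=\frac1N\E\ln Z_N .
\]
Thus $F_N=-\beta f_N$ in the notation of \cite{lds}. The terms $|J_\nu|$ shift
$F_N$ and all trial functions by the same constant, and they allow us to take
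$|J|=\infty$. A clause with \emph{weight} $w=|J|$ and \emph{sign} $s$ has
Boltzmann factor $\psi_w(s\sigma_{i^1}\cdots\sigma_{i^p})$, where
\[
\psi_w(x)=\frac{1+x}2+e^{-2\beta w}\,\frac{1-x}2,\qquad x\in[-1,1].
\]

\begin{definition}
A \emph{RaMOSt} $\cR$ consists of a countable set $\Gamma$, summable random
weights $(\xi_\gamma)_{\gamma\in\Gamma}$, and an independent random function
$x:\Gamma\to[-1,1]$. Its multi-overlap kernel is
$\tilde q(\gamma_1,\dots,\gamma_n)=\E x_{\gamma_1}\cdots x_{\gamma_n}$.
\end{definition}

This covers both the Boltzmann and the hierarchical structures. As for the
Boltzmann structure of \cite{lds}, the kernel satisfies $|\tilde q|\le1$ and may
take negative values. With independent copies $x^{k,j}$ of $x$ and $(w_k,s_k)$
of the weight and sign, define
\begin{align*}
U(\gamma)&=\sum_{\sigma=\pm1}\prod_{k=1}^{P_{p\alpha}}
\psi_{w_k}\bigl(\sigma s_kx^{k,1}_\gamma\cdots x^{k,p-1}_\gamma\bigr),\\
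V(\gamma)&=\prod_{k=1}^{P_{(p-1)\alpha N}}
\psi_{w_k}\bigl(s_kx^{k,1}_\gamma\cdots x^{k,p}_\gamma\bigr).
\end{align*}
If $U_1,\dots,U_N$ are independent copies of $U$, the trial function of
\cite[Appendix A]{lds} is
\[
G_N(\cR)=\frac1N\E\ln
\frac{\sum_\gamma\xi_\gamma U_1(\gamma)\cdots U_N(\gamma)}
{\sum_\gamma\xi_\gamma V(\gamma)} .
\]

A \emph{one-step} structure is given by $m\in(0,1)$ and a law $\zeta$ on the
probability measures on $[-1,1]$. Its weights are Poisson--Dirichlet with
parameter $m$. To obtain $x$, draw $\rho$ from $\zeta$ and let the $x_\gamma$ be
i.i.d.\ with law $\rho$. For i.i.d.\ $X_\gamma$ these weights satisfy
$\E\ln\sum\xi_\gamma X_\gamma=m^{-1}\ln\E X^m$. Hence $G_N=\cP(m,\zeta)$ for
every $N$, where
\begin{equation}\label{P}
m\,\cP(m,\zeta)=\E\ln\E'U^m-(p-1)\alpha\,\E\ln\E'\psi_w(sx^1\cdots x^p)^m .
\end{equation}
Here $\E'$ integrates each $x$ against its own $\rho$. The outer $\E$ averages
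the measures $\rho$, the weights, the signs and the Poisson variable. We call
the two terms in (\ref{P}) the \emph{site term} and the \emph{clause term}.

This is the one-step functional of \cite{mp,fl,pt}. We write
$\cP_{\rm MP}$ for the infimum of the trial function over hierarchical
structures of all finite depths, so that $\cP_{\rm MP}\le\cP(m,\zeta)$. (In the
convention of \cite{pan}, $\cP(m,\zeta)$ is a limit of two-level trials as the
first cascade parameter tends to $0$.)

``With high probability'' (w.h.p.) means with probability tending to one as
$N\to\infty$. Unless stated otherwise, $p\ge3$ is odd.

\section{The Structure of the Model}

The interpolation behind the generalized bound has a remainder made of averages
of $q^p-pq\tilde q^{\,p-1}+(p-1)\tilde q^{\,p}$, where $q$ and $\tilde q$ are
multi-overlaps. For odd $p$ this polynomial changes sign. That alone does not
refute the bound. To refute it we need an exact lower estimate of the free
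energy in a phase with broken replica symmetry.

\paragraph{Hard and soft clauses.}
Put $b=1/10$ and $\alpha=a+b$. Let $|J|=L$ with probability $a/\alpha$ and
$|J|=1$ with probability $b/\alpha$. Clauses of weight $L$ are \emph{hard}, and
the others are \emph{soft}. We write $Z_N^L$ and $\cP_L$ to show the dependence
on $L\in(1,\infty]$. From now on the indices of each hard clause are drawn
without replacement. This alters $O(1)$ clauses on average, so for finite $L$ it
changes $F_N$ by $O(1/N)$.

The \emph{core} is what remains of the hard clauses after repeatedly deleting a
variable of degree at most one, together with its clause. Let $\phi$ be the
largest solution of
\[
\phi=1-e^{-\lambda},\qquad \lambda=pa\phi^{p-1},
\]
and let $D$ be $P_\lambda$ conditioned to be at least $2$. We use the following
known facts, for $a$ above the threshold $a_d$ at which the core appears
\cite{mol,dm,dgm,ps,ikkm}.
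\begin{enumerate}
\item[(C1)] W.h.p.\ the core has $n=(\phi-\lambda e^{-\lambda})N+o(N)$ variables
and $n'=a\phi^pN+o(N)$ clauses, and its empirical degree law converges to that
of $D$.
\item[(C2)] Given $n$ and $n'$, the core is uniform among systems of minimum
degree at least $2$. The expectation of a non-negative function of the core is at
most a constant times its expectation in the model that allows repeated indices.
Given the degrees, that model is a uniform matching of half-edges to clause slots.
\item[(C3)] The ratio $\lim n'/n=\E D/p$ is continuous and increasing in $a$,
and equals $1$ at some $a_s\in(a_d,1]$. For $a<a_s$ the hard clauses are w.h.p.\
satisfiable. Equivalently, since the signs are uniform, they are w.h.p.\ linearly
independent over $\mathbb F_2$.
\end{enumerate}
The \emph{complexity}
\begin{equation}\label{Sigma}
\Sigma=\bigl(\phi-\lambda e^{-\lambda}-a\phi^p\bigr)\ln2
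=\bigl(\phi-\lambda+(p-1)a\phi^p\bigr)\ln 2
\end{equation}
is positive for $a_d<a<a_s$ and tends to $0$ as $a\uparrow a_s$. We always take
$a<a_s$ close to $a_s$.

The mean $\E D=\lambda+\lambda^2/(e^\lambda-1-\lambda)$ increases with
$\lambda$. At $\lambda=p-1$ it is less than $p$, because $e^x>1+x+x^2$ for
$x\ge2$. Hence $\lambda>p-1$ near $a_s$, and
\begin{equation}\label{num}
\phi>0.86,\qquad \lambda e^{-\lambda}<0.28,\qquad
p(p-1)\alpha e^{-\lambda}\le1.1\cdot6e^{-2}<0.9 .
\end{equation}

\paragraph{Frozen and free variables.}
Start from the core variables. Repeatedly add any variable that lies in a hard
clause whose other variables have already been added. The resulting set $B$
consists of the \emph{frozen} variables, and all others are \emph{free}. A hard
clause is \emph{frozen} if it lies inside $B$. Every other hard clause contains
at least two free variables.

The deletion process assigns to each hard clause outside the core a distinct
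variable outside the core, in a triangular way. Each variable added to $B$ was
added by a distinct frozen clause outside the core. Comparing these two
injections shows that the frozen clauses outside the core are exactly those used
to build $B$, and that the other hard clauses are assigned free variables. Hence
each solution of the core extends uniquely to a solution $\tau\in\{-1,1\}^B$ of
the frozen clauses. Moreover the remaining hard clauses are linearly independent
as equations in the free variables.

Let $\cC\subset\{-1,1\}^B$ be the group of solutions of the frozen clauses with
all signs equal to $+1$. By (C1) and (C3), w.h.p.\ the solutions $\tau$ form a
coset of $\cC$, and
\[
|\cC|=2^{n-n'}=e^{N\Sigma+o(N)} .
\]

The \emph{free graph} is the bipartite incidence graph between the free variables
and the clauses that are soft, or hard but not frozen. A soft clause with no free
variable is an isolated node. Suppose a component $K$ has $v_K$ variables, $h_K$
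hard clauses and $g_K$ soft clauses. For a vector $s$ of signs, and $L=\infty$,
put
\[
W_K(s)=\sum_{\sigma\in\{-1,1\}^{v_K}}\ \prod_{c\in K}
\psi_{w_c}\Bigl(s_c\prod_{i\in c,\ i\text{ free}}\sigma_i\Bigr).
\]
By the linear independence just noted, $v_K\ge h_K$ and
\begin{equation}\label{W}
2^{v_K-h_K}e^{-2\beta g_K}\le W_K(s)\le2^{v_K-h_K}.
\end{equation}
Let $s_c(\tau)$ be the sign of $c$ multiplied by the values of $\tau$ at the
frozen slots of $c$. Then
\begin{equation}\label{Z}
Z_N^\infty=\sum_\tau\prod_KW_K(s(\tau)).
\end{equation}

\paragraph{The local picture.}
In the \emph{Poisson tree} each variable has $P_{pa}$ hard and $P_{pb}$ soft
child clauses, and each clause has $p-1$ child variables. A variable is
\emph{rigid} if it is the root of an infinite subtree in which every variable has
a hard child clause together with all the children of that clause. This has
probability $\phi$. A hard clause whose children are all rigid \emph{supports}
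its parent. A variable has $P_\lambda$ supporting child clauses, and it is rigid
exactly when it has at least one.

If the root $o$ is not rigid, let $T_o$ be the component of $o$ after all rigid
variables are removed. The mean number of non-rigid children of a non-rigid
variable is $p(p-1)\alpha(1-\phi)$, which is below $0.9$ by (\ref{num}). So $T_o$
is finite, and its number of nodes has an exponential tail, uniformly in $a$.

We also consider a \emph{random clause} $c$. It is hard with probability
$a/\alpha$, and its $p$ inputs are the roots of independent Poisson trees. Let
$k_c$ be the number of non-rigid inputs, and let $T_c$ be obtained by joining $c$
to their trees.

\begin{lemma}\label{local}
W.h.p.\ $|B|=\phi N+o(N)$. For each finite tree $T$, with clauses labelled hard
or soft, the free graph has w.h.p.\ $\nu(T)N+o(N)$ components isomorphic to $T$.
The number of nodes outside tree components of size at most $\ell$, divided by
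$N$, tends to $0$ as $N\to\infty$ and then $\ell\to\infty$. There are
$\varepsilon,C>0$ depending only on $p$ with
$\sum_T\nu(T)e^{\varepsilon|T|}\le C$. Finally, if $|g(T,\cdot)|=O(|T|)$, then
\begin{align}
\sum_T\nu(T)\sum_{\text{variables }v\in T}g(T,v)
&=\E\bigl[g(T_o,o);\ o\text{ not rigid}\bigr],\label{root1}\\
\sum_T\nu(T)\sum_{\text{clauses }c\in T}g(T,c)
&=\alpha\,\E\bigl[g(T_c,c);\ c\text{ soft or }k_c\ge2\bigr].\label{root2}
\end{align}
\end{lemma}

\begin{proof}
The argument is standard; compare \cite{ikkm,sk}. The hypergraph converges
locally in probability to the Poisson tree. Consider a variable whose
neighbourhood is a tree up to depth $\ell$. If it is frozen, it has a clause that
supports it up to depth $\ell$. If it lies in the core, it has two. As
$\ell\to\infty$ the probabilities of these two local events decrease to $\phi$
and to $\phi-\lambda e^{-\lambda}$.

The second number is the density of the core, by (C1). So, up to a vanishing
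fraction of variables, the core is given by the local rule ``at least two
supporting clauses''. Now descend from a rigid root, continuing only through
variables with exactly one supporting child clause. This is a branching process
with mean $(p-1)\lambda e^{-\lambda}/\phi$, which is below $1$ by (\ref{num}).
Hence a rigid root is almost surely forced in finitely many steps by variables
that obey the rule for the core. It follows that $B$ is given, up to a vanishing
fraction, by the local rule ``at least one supporting clause''.

A clause that contains a free variable cannot support any of its other variables.
So the component of a uniformly chosen free variable converges to $T_o$. A
uniformly chosen clause belongs to the free graph when it is soft or $k_c\ge2$,
and then its component converges to $T_c$. These trees are finite with
exponential tails, and all the assertions follow.
\end{proof}

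The last ingredient says that almost all pairs of clusters are nearly orthogonal.
For $z\in\cC$ let $r(z)=|B|^{-1}\sum_{i\in B}z_i$.

\begin{lemma}\label{overlap}
If $a<a_s$ is close enough to $a_s$, then w.h.p.\ there is $\cC_0\subset\cC$ with
$|\cC_0|=e^{o(N)}$ such that, uniformly in $r$,
\[
\#\{z\in\cC\setminus\cC_0:\ r(z)=r\}\le|\cC|\,e^{-Nr^2/10+o(N)} .
\]
\end{lemma}

The proof is in Appendix \ref{app}.

\section{Generalized Bound and Extended Variational Principle}

We can now state the main result.

\begin{theorem}[Failure of the Generalized Bound]\label{main}
Let $p\ge3$ be odd. There are $\alpha>0$, $L<\infty$, $\kappa>0$ and a symmetric
coupling $J$ with values in $\{\pm1,\pm L\}$ with the following property. For
every $\beta\ge1$ there is a one-step structure $(m,\zeta)$ such that
\[
\cP(m,\zeta)\le\liminf_{N\to\infty}F_N-\kappa\beta .
\]
\end{theorem}

\begin{corollary}\label{cor}
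Let $p\ge2$. Each of the three statements
\[
\limsup_NF_N\le\cP_{\rm MP},\qquad
\lim_NF_N=\lim_N\inf_{\cR}G_N(\cR),\qquad
\lim_NF_N=\cP_{\rm MP}
\]
holds for all $\alpha,\beta>0$ and all bounded symmetric $J$ if and only if $p$
is even. For the model of Theorem \ref{main}, the variational estimate of the
ground state energy is wrong as well:
\[
\liminf_{\beta\to\infty}\frac{-\cP_{\rm MP}}\beta\ \ge\
\limsup_{N\to\infty}\frac1N\E\min_\sigma H_N(\sigma)+\kappa .
\]
\end{corollary}

\begin{proof}
For even $p$ the three statements are the results of \cite{fl,pt}, of \cite{lds}
and of \cite{pan,oai}, respectively. For odd $p$ they contradict Theorem
\ref{main}, since both $\inf_\cR G_N$ and $\cP_{\rm MP}$ are at most
$\cP(m,\zeta)$. The last inequality follows from
$F_N\le\ln2-\beta N^{-1}\E\min H_N$.
\end{proof}

The failure is stable. The logarithm of a Boltzmann factor is $2\beta$-Lipschitz
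in $J$. So if $J$ is replaced by $J'$ and an external field $h$ is added, the
difference $F_N-\cP$ changes by at most $\beta(4p\alpha\E|J-J'|+2|h|)$. Theorem
\ref{main} therefore also holds for some couplings with a smooth density, and in
a small field.

The first half of the proof of Theorem \ref{main} is the exact solution at
$L=\infty$. With $s$ uniform, put
\[
\Psi_T(m)=\ln\E_sW_T(s)^m,\qquad \Lambda(m)=\sum_T\nu(T)\Psi_T(m).
\]
By (\ref{W}) and Lemma \ref{local}, this series can be differentiated twice term
by term.

\begin{theorem}[Exact free energy]\label{exact}
Let $a<a_s$ be close enough to $a_s$. There is $y_1>0$ such that, for every
$\beta\ge1$, the equation $m\Lambda'(m)-\Lambda(m)=\Sigma$ has a solution with
$y_1\le\beta m\le1/4$, and
\[
\frac1N\ln Z_N^\infty\longrightarrow\frac{\Sigma+\Lambda(m)}m
\qquad\text{in probability.}
\]
\end{theorem}

\begin{proof}
\emph{Choice of $m$.} Write $y=\beta m$ and $I(m)=m\Lambda'(m)-\Lambda(m)$. By
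(\ref{W}) we have $0\le\Psi_T''\le\beta^2g_T^2$, so each tree contributes between
$0$ and $y^2g_T^2/2$ to $I(m)$. An isolated soft clause has density $b\phi^p$ and
contributes $y\tanh y-\ln\cosh y$. Therefore
\begin{equation}\label{I}
b\phi^p(y\tanh y-\ln\cosh y)\le I(m)\le Cy^2
\end{equation}
with $C=C(p)$. By Lemma \ref{local} there is $y_0=y_0(p)\in(0,1/4]$ such that
\begin{equation}\label{V}
\sum_T\nu(T)\bigl(e^{2y_0g_T}-1\bigr)\le\frac1{10}.
\end{equation}
Take $a$ so close to $a_s$ that Lemma \ref{overlap} applies and that $\Sigma$ is
less than the left side of (\ref{I}) at $y_0$. By continuity, $I(m)=\Sigma$ for
some $m$ with $y\le y_0$. By (\ref{I}), $y\ge y_1:=\sqrt{\Sigma/C}$. For this
$m$ we have $(\Sigma+\Lambda(m))/m=\Lambda'(m)$.

\emph{Conditioning.} Condition on the indices of the hard clauses, on the signs
of the frozen clauses, and on the free graph. We may assume that these data
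satisfy Lemmas \ref{local} and \ref{overlap}. Two things remain random: the signs
of the clauses in the free graph, and the variables in the frozen slots of the
soft clauses. All of these are independent and uniform, the latter on $B$.

Call a component \emph{small} if it is a tree with at most $\ell_N$ nodes. Let
$\ell_N\to\infty$ so slowly that the sums over small components used below,
divided by $N$, converge to the corresponding sums against $\nu$. The other
components contain $o(N)$ nodes. By (\ref{W}) and (\ref{Z}),
\[
\ln Z_N^\infty=\ln\sum_\tau e^{Y(\tau)}+o(N),\qquad
Y(\tau)=\sum_{K\text{ small}}\ln W_K(s(\tau)).
\]
For each $\tau$ the vector $s(\tau)$ is uniform. Hence
$\E e^{mY(\tau)}=e^{N\Lambda(m)+o(N)}$.

\emph{Upper bound.} Since $m<1$,
\[
\E\Bigl(\sum_\tau e^{Y(\tau)}\Bigr)^m\le\sum_\tau\E e^{mY(\tau)}
=e^{N(\Sigma+\Lambda(m))+o(N)},
\]
and Markov's inequality gives the upper bound.

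\emph{Lower bound.} Put $f_K=W_K^m/\E_sW_K^m$ and
$f(\tau)=\prod_{K\text{ small}}f_K(s(\tau))$. Under the law with density
$f(\tau)$, the variable $Y(\tau)$ is a sum of independent terms, with mean
$N\Lambda'(m)+o(N)$ and variance $O(N)$. So for some $\delta_N\to0$ the events
\[
A_\tau=\{|Y(\tau)-N\Lambda'(m)|\le\delta_NN\}
\]
satisfy $\E f(\tau)1_{A_\tau}\ge1/2$. On $A_\tau$ we have
$f(\tau)=e^{N\Sigma+o(N)}$, because $I(m)=\Sigma$. Let
$X=\sum_\tau f(\tau)1_{A_\tau}$, so that $\E X\ge|\cC|/2$.

To estimate $\E X^2$, fix $z\in\cC$. Let $z_c$ be the product of $z$ over the
frozen slots of $c$, so that $s_c(\tau z)=s_c(\tau)z_c$. Expand $f_K$ in the
Fourier--Walsh basis, which is indexed by the sets $S$ of clauses of $K$. Then
\[
\E f_K(s(\tau))f_K(s(\tau z))=1+\sum_{S\ne\emptyset}\hat f_K(S)^2\,
\E\prod_{c\in S}z_c .
\]
The function $W_K$ is unchanged if the signs of all clauses at one free variable
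are reversed. So $\hat f_K(S)=0$ unless every free variable lies in an even
number of clauses of $S$. Since $K$ is a tree, such a non-empty $S$ contains a
clause with at most one free variable. That clause is soft and has at least
$p-1$ frozen slots. Hence
\[
\Bigl|\E\prod_{c\in S}z_c\Bigr|\le|r(z)|^{p-1}\le r(z)^2 .
\]
By (\ref{W}) we have $f_K\le e^{2yg_K}$, and so
$\sum_{S\neq\emptyset}\hat f_K(S)^2\le e^{2yg_K}-1$. Different components are
independent, so (\ref{V}) gives
\[
\E f(\tau)f(\tau z)\le e^{Nr(z)^2/10+o(N)} .
\]
We use this bound for $z\notin\cC_0$. For $z\in\cC_0$ we use instead
$f(\tau z)1_{A_{\tau z}}\le e^{N\Sigma+o(N)}=|\cC|e^{o(N)}$. There are at most
$N+1$ values of $r$, so Lemma \ref{overlap} yields $\E X^2\le|\cC|^2e^{o(N)}$. By
the Cauchy--Schwarz inequality,
\[
\PP\Bigl(\max_\tau Y(\tau)\ge N\Lambda'(m)-\delta_NN\Bigr)\ge\PP(X>0)\ge e^{-o(N)} .
\]
We finish by concentration, as in \cite{fr}. Resampling the randomness of one
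small component $K$ changes $\max_\tau Y(\tau)$ by at most $2\beta g_K$, and
$\sum_{K\text{ small}}g_K^2=O(N)$. By the bounded differences inequality, a
deviation of order $N$ from the mean has exponentially small probability. Hence
$\max_\tau Y(\tau)\ge N\Lambda'(m)-o(N)$ w.h.p.
\end{proof}

For finite $L$ we have $Z_N^L\ge Z_N^\infty$, and the variables $N^{-1}\ln Z_N^L$
are uniformly integrable. Therefore
\begin{equation}\label{lower}
\liminf_{N\to\infty}F_N\ge\frac{\Sigma+\Lambda(m)}m
\qquad\text{for every finite }L .
\end{equation}

\section{Replica Symmetry Breaking and Ultrametric RaMOSt}

Fix $a$, $m$ and $y=\beta m\in[y_1,1/4]$ as in Theorem \ref{exact}. Constants in
this section may depend on $p$ and $a$, but not on $\beta$ or $L$.

Define $\zeta_0$ by sampling a Poisson tree. If the root is rigid, put
$\rho=\frac12(\delta_1+\delta_{-1})$. Otherwise draw the signs $s$ of $T_o$ with
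probability proportional to $W_{T_o}(s)^m$, and let $\rho$ be the law of the
Gibbs magnetization of the root in the system $(T_o,s)$ with $L=\infty$.
Reversing the signs of the clauses at the root shows that every such $\rho$ is
symmetric. In particular the signs in (\ref{P}) play no role for $\zeta_0$.

\begin{lemma}\label{bethe}
$m\,\cP_\infty(m,\zeta_0)=\Sigma+\Lambda(m)$.
\end{lemma}

\begin{proof}
For a random clause put $\Delta_c=\ln\E'\psi_{w_c}(x^1\cdots x^p)^m$. Let $O$ be
the event that $c$ is hard and $k_c=0$. On $O$ we have $\Delta_c=-\ln2$, so the
clause term contributes
\[
(p-1)a\phi^p\ln2-(p-1)\alpha\,\E[\Delta_c;O^c].
\]
In the site term, identify the clauses of $U$ with the child clauses of the root
$o$ of a Poisson tree, and put $\Delta_o=\ln\E'U^m$. Suppose that $j\ge1$ of them
are supporting. They agree on a value of $\sigma$ with probability $2^{1-j}$, and
otherwise $U=0$. So $\Delta_o$ equals $(1-j)\ln2$ plus the sum of $\Delta_c$ over
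the other clauses, with the slot of $o$ counted as rigid. These other clauses are
independent of $j=P_\lambda$. Since the $p$ inputs of a clause are exchangeable,
\[
\E[\Delta_o;\ o\text{ rigid}]=(\phi-\lambda)\ln2+\alpha\,\E[(p-k_c)\Delta_c;O^c].
\]
Add these contributions and use (\ref{Sigma}). Hard clauses with $k_c=1$ cancel,
and we obtain
\begin{equation}\label{B}
m\cP_\infty=\Sigma+\E[\Delta_o;\ o\text{ not rigid}]
-\alpha\,\E[(k_c-1)\Delta_c;\ c\text{ soft or }k_c\ge2].
\end{equation}

Now let $T$ be a finite tree. For a variable $v$ in a clause $c$, let
$T_{v\to c}$ be the component of $v$ after $c$ is deleted. The partition function
$W_T$ is the product of the $W_{T_{v\to c}}$, $v\in c$, and of $\psi_{w_c}$
evaluated at $s_c$ times the product of their root magnetizations. A similar
factorization holds at a variable. By the definition of $\rho$, the quantities in
(\ref{B}) are therefore
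\[
\Delta_c=\Psi_T-\sum_{v\in c}\Psi_{T_{v\to c}},\qquad
\Delta_v=\Psi_T-\sum_{c\ni v}\ \sum_{v'\in c\setminus v}\Psi_{T_{v'\to c}} ,
\]
where the sums run over variables of $T$. In
$\sum_v\Delta_v-\sum_c(k_c-1)\Delta_c$ all terms $\Psi_{T_{v\to c}}$ cancel. The
coefficient of $\Psi_T$ is $v_T-\sum_c(k_c-1)=1$. By (\ref{root1}) and
(\ref{root2}), the last two terms of (\ref{B}) add up to
$\sum_T\nu(T)\Psi_T=\Lambda(m)$.
\end{proof}

\begin{lemma}\label{finiteL}
$m\,\cP_L(m,\zeta_0)\le m\,\cP_\infty(m,\zeta_0)+Ce^{-2yL}$.
\end{lemma}

\begin{proof}
Since $\psi_L\ge\psi_\infty$, the clause term, taken with its minus sign, is
smaller at finite $L$. Consider a site with $d$ clauses. All factors are at most
$1$, so $U_L\le U_\infty+2de^{-2\beta L}$, and hence
$U_L^m\le U_\infty^m+2de^{-2yL}$. By symmetry, with $\E'$-probability at least
$2^{-d}$ all $d$ factors are at least $1/2$ at $\sigma=1$. So
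$\E'U_\infty^m\ge4^{-d}$. The site term therefore increases by at most
$\E[2d\,4^d]e^{-2yL}$, where $d=P_{p\alpha}$.
\end{proof}

So $\zeta_0$ gives the exact free energy at $L=\infty$, and it nearly attains the
lower bound (\ref{lower}) for large $L$. The next lemma shows that it is not a
minimizer. The oddness of $p$ is essential here.

\begin{lemma}\label{deform}
There is $c_0>0$ such that for all $\beta\ge1$ and $6\le L<\infty$ some $\zeta$
satisfies
\[
m\,\cP_L(m,\zeta)\le m\,\cP_L(m,\zeta_0)-c_0y^2 .
\]
\end{lemma}

\begin{proof}
\emph{The deformation.} Call the root a \emph{star} if it has exactly five child
clauses, all of them soft with rigid children. This has probability
$\pi_*=e^{-p\alpha}(pb\phi^{p-1})^5/5!>0$. All stars have the same measure
$\rho_*$. It is carried by the six points $\pm\theta_i$, where
\[
\theta_i=\tanh((2i-1)\beta),\qquad i=1,2,3 .
\]
For a star $e^{-4\beta}\le W\le2$, so each of these points has mass at least
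$e^{-4y}/64>\eta:=1/200$. For a unit vector $u\in\mathbb R^3$ put
\[
\chi_u=\eta\sum_{i=1}^3u_i\,(\delta_{\theta_i}-\delta_{-\theta_i}).
\]
Then $\rho_*+\chi_u$ is a probability measure. Let $\zeta_u$ be obtained from
$\zeta_0$ by using this measure in place of $\rho_*$ at stars.

\emph{The clause term is unchanged.} Expand $\E'\psi_w(sx^1\cdots x^p)^m$
multilinearly in the $p$ measures. A term that contains both a factor $\chi_u$
and a symmetric factor vanishes, as one sees by reversing those two variables. So
the value changes only when all $p$ inputs are stars, and then it changes by
$sO_w(u)$, where
\[
O_w(u)=\int\psi_w(x^1\cdots x^p)^m\,\chi_u(dx^1)\cdots\chi_u(dx^p).
\]
This is a homogeneous polynomial in $u$ of odd degree $p$. So
$u\mapsto(O_1(u),O_L(u))$ is a continuous odd map from the sphere $S^2$ to
$\mathbb R^2$. By the Borsuk--Ulam theorem it vanishes at some $u$. Fix this $u$
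and put $\zeta=\zeta_u$.

\emph{The site term decreases.} The $k$th clause enters $U$ through
$s_kx^{k,1}\cdots x^{k,p-1}$. After averaging over $s_k$, the law of this product
depends only on the laws of the $|x^{k,j}|$, which the deformation preserves.
Condition on everything in $\E$ except the signs. Then the average of $\E'U^m$
over the signs equals its value for $\zeta_0$, and that value does not depend on
the signs. By Jensen's inequality, the conditional average of $\ln\E'U^m$ can
only decrease.

To quantify the decrease, consider the event that the site has exactly two
clauses, both hard, and that all their $2p-2$ inputs are stars. Its probability
is $\pi'=e^{-p\alpha}(pa\pi_*^{p-1})^2/2$. Put $t=\tanh\beta L$. On this event
$U$ is a constant multiple of $1+t^2s_1s_2x^1\cdots x^{2p-2}$. Hence $\E'U^m$ is
the corresponding constant multiple of $E_0+s_1s_2E_1$, where
\[
E_0=\int(1+t^2x^1\cdots x^{2p-2})^m\,d\rho_*^{\otimes(2p-2)}\le1,\qquad
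E_1=\sum_{j\text{ odd}}\binom mj t^{2j}\mu_j^{2p-2},
\]
and $\mu_j=\int x^jd\chi_u=2\eta\sum_iu_i\theta_i^j$. The decrease on this event
is
\[
-\tfrac12\ln\bigl(1-E_1^2/E_0^2\bigr)\ge\tfrac12E_1^2 .
\]
It remains to show that $E_1\ge c\,y$ for a constant $c>0$.

For odd $j$, since $m\le1/4$,
\[
\binom mj=\frac mj\prod_{i=1}^{j-1}\Bigl(1-\frac mi\Bigr)\ge\frac m{2j}\,j^{-2m}.
\]
So all terms of $E_1$ are non-negative. For $j\le e^{10\beta}$ we have
$j^{-2m}\ge e^{-5}$, and $t^{2j}\ge1-4je^{-12\beta}\ge1-4e^{-2}>0$. Thus
$E_1\ge c\,y\,S(\beta,u)$, where
\[
S(\beta,u)=\frac1\beta\sum_{j\text{ odd},\ j\le e^{10\beta}}\frac1j
\Bigl(\sum_{i=1}^3u_i\theta_i^j\Bigr)^{2p-2}.
\]
We claim that $S$ is bounded away from $0$ on $[1,\infty)\times S^2$. The terms
with $j=1,3,5$ cannot all vanish, by the Vandermonde determinant. This proves the
claim for $\beta$ in a compact set. As $\beta\to\infty$ we have
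$1-\theta_i\sim2e^{-(4i-2)\beta}$. For $l=1,2,3$, uniformly over
$e^{(4l-4)\beta}\le j\le e^{(4l-3)\beta}$, the power $\theta_i^j$ then tends to
$1$ if $i\ge l$ and to $0$ if $i<l$. Therefore, uniformly in $u$,
\[
S(\beta,u)\ge\frac12\sum_{l=1}^3\Bigl(\sum_{i\ge l}u_i\Bigr)^{2p-2}-o(1).
\]
The sum on the right has a positive minimum on the sphere, which proves the
claim. The site term decreases by at least $\pi'E_1^2/2\ge c_0y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a$ and $y_1$ as in Theorem \ref{exact}. Choose $L\ge6$ with
$Ce^{-2y_1L}\le c_0y_1^2/2$, where $C$ is the constant of Lemma \ref{finiteL}.
These choices do not depend on $\beta$. By Lemmas \ref{bethe}, \ref{finiteL} and
\ref{deform}, and then by (\ref{lower}),
\[
\cP_L(m,\zeta)\le\frac{\Sigma+\Lambda(m)}m-\frac{c_0y^2}{2m}
\le\liminf_{N\to\infty}F_N-\frac{c_0y_1}2\,\beta .\qedhere
\]
\end{proof}

The role of parity can be read from the expansion
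\[
O_w(u)=\psi_w(0)^m\sum_{j\text{ odd}}\binom mj\tanh^j(\beta w)\,\mu_j^p .
\]
For even $p$ this is strictly positive, so every such deformation has a cost in
the clause term. For odd $p$ it can vanish, because the moments $\mu_j$ can have
both signs. The resulting structure is ultrametric and has non-negative pair
overlaps. However, if $i$ and $j$ are odd, its multi-overlap for $i$ copies of
one state and $j$ copies of another is $\pi_*\mu_i\mu_j$, and some of these
numbers are negative.

\section{Conclusions}

For $p$-XOR-SAT with general symmetric couplings, the generalized bound, the
extended variational principle and the M\'ezard--Parisi formula hold exactly when
$p$ is even. For odd $p$ they fail at the first step of replica symmetry
breaking, both at positive temperature and for the ground state. In particular,
the lower bound $\liminf F_N\ge\cP_{\rm MP}$ of \cite{pan,oai} can be strict for
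clauses with symmetric signs.

The cavity prediction itself is not at fault. By Theorem \ref{exact} and Lemma
\ref{bethe}, the symmetric one-step solution is exact in the hard limit of our
example. What fails is the rule of minimizing over all trials. A formula for odd
$p$ must either restrict the trials or replace the infimum by another
prescription. Our argument does not decide whether the bound holds for structures
with non-negative multi-overlaps. It also does not decide the two special cases
of couplings $J=\pm1$ and Gaussian couplings.

\appendix

\section{The overlaps between clusters}\label{app}

We prove Lemma \ref{overlap}. First moment computations on the core go back to
\cite{dm,mrz,dgm}, and the parametrization in Step 2 is the one used for weight
enumerators in \cite{mmu}. We need a strict inequality at the threshold, so we
give the details.

\paragraph{Step 1: an inequality at $a=a_s$.}
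Put $p'=p/(p-1)$ and
\[
Q(t)=\Bigl(\frac{(1+t)^{p'}+(1-t)^{p'}}2\Bigr)^{p-1}.
\]
We show that if $\E D=p$, then for $0\le t<1$
\begin{equation}\label{ineq}
\E t^{D-2}\le\frac1{1+(p-2)(1-t)}<w+(1-w)t^{2p-2}\le\frac{Q(t)-1}{t^2},
\end{equation}
where $w=p/(2p-2)$ and the last expression is extended to $t=0$ by continuity.

The first inequality is the usual comparison of a log-concave law with the
geometric law of the same mean $p-2$. The ratio of the two mass functions is
log-concave and tends to $0$, so it exceeds $1$ on a finite interval. Choose an
affine function that lies above the convex function $k\mapsto t^k$ on that
interval and below it elsewhere. The affine function has the same mean under both
laws, and the inequality follows.

For the second, put $\ell=2p-2$, so that $1-w=(p-2)/\ell$. The inequality is
equivalent to
\[
\sum_{j=0}^{\ell-1}t^j+(p-2)(1-t^\ell)<\ell .
\]
By convexity $t^j\le1-(j/\ell)(1-t^\ell)$, so the sum is at most
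$\ell-(p-\frac32)(1-t^\ell)$, which is enough.

For the third, $Q$ is a power series in $t^2$ with non-negative coefficients,
since $1<p'<2$. We have $Q(0)=1$, $Q(1)=2$ and $Q'(1)=p$, and the coefficient of
$t^2$ is $w$. So $Q-1$ is the generating function of a law with mean $p$ and mass
$w$ at $2$. Conditioned on not being $2$, this law has mean $(p-2w)/(1-w)=2p$.
Jensen's inequality completes the proof of (\ref{ineq}).

Now fix $t_0<1$. The function
\[
t^{-2}\Bigl[\frac{\E D}p\ln Q(t)-\ln\bigl(1+\E t^D\bigr)\Bigr]
\]
is jointly continuous in $a$ and $t\in[0,t_0]$. By (\ref{ineq}) it is positive at
$a=a_s$. Hence, for $a$ close to $a_s$,
\begin{equation}\label{neg}
\E\ln(1+t^D)\le\frac{\E D}p\ln Q(t)\qquad(0\le t\le t_0).
\end{equation}

\paragraph{Step 2: codewords of the core.}
Call $z\in\{-1,1\}^n$ a \emph{codeword} if its product over every core clause is
$1$. Codewords correspond bijectively to elements of $\cC$. We claim that w.h.p.\
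all but $e^{o(N)}$ codewords satisfy $|\sum_iz_i|\le N/20$.

By (C2) we may fix degrees $d_i$ that satisfy (C1), and match the $E=pn'$
half-edges to the slots uniformly. Let $x=E^{-1}\sum_id_iz_i$. The signs seen by
the slots are then distributed as i.i.d.\ signs of any mean $v\in(-1,1)$,
conditioned on having average $x$. The conditioning event has probability at
least $e^{-E\,{\rm KL}(x\|v)}/(E+1)$, where ${\rm KL}(x\|v)$ is the relative
entropy between signs of means $x$ and $v$. Hence
\begin{equation}\label{cw}
\PP(z\text{ is a codeword})\le(E+1)\Bigl(\frac{1+v^p}2\Bigr)^{n'}
e^{E\,{\rm KL}(x\|v)} .
\end{equation}
The value $x=-1$ gives no codeword, since $p$ is odd, and $x=1$ gives one.

For $-1<x\le1/20$ take $v=x$. At most $2^{n+1}e^{-N/800}$ vectors have
$|\sum z_i|>N/20$. The expected number of codewords among those with $x\le1/20$
is therefore at most
\[
\exp\bigl(N(\Sigma+20^{-3}-1/800)+o(N)\bigr).
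\]
This tends to $0$ once $\Sigma<1/1000$.

For $1/20<x<1$ choose $v\in(0,1)$ with $x=(v+u)/(1+uv)$, where $u=v^{p-1}$. Put
$h=\operatorname{artanh}u$ and $t=(1-u)/(1+u)$. Then $t\le t_0$ for some
$t_0=t_0(p)<1$. The number of vectors with this value of $x$ is at most
$e^{-hEx}\prod_i2\cosh(hd_i)$. Also
\[
{\rm KL}(x\|v)=hx-\ln\cosh h-\ln(1+v^p).
\]
By (\ref{cw}), the expected number of codewords with this value of $x$ is at most
\[
(E+1)\prod_{i=1}^n(1+t^{d_i})
\Bigl(\frac{(1+u)^p}{2(1+v^p)^{p-1}}\Bigr)^{n'}
=(E+1)\,Q(t)^{-n'}\prod_{i=1}^n(1+t^{d_i}).
\]
By (C1) and (\ref{neg}) this is at most $e^{o(N)}$, uniformly in $x$. Summing
over $x$ and applying Markov's inequality proves the claim.

Let $\cC_0$ be the set of elements of $\cC$ whose restriction to the core has
$|\sum z_i|>N/20$. There are $\lambda e^{-\lambda}N+o(N)$ frozen variables
outside the core. So by (\ref{num}) every $z\in\cC\setminus\cC_0$ satisfies
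\begin{equation}\label{third}
\Bigl|\sum_{i\in B}z_i\Bigr|\le0.34\,N .
\end{equation}

\paragraph{Step 3: quadratic decay.}
Condition on the number $M\le N$ of hard clauses, and consider the solutions in
$\{-1,1\}^N$ of all hard clauses with signs $+1$. For $|x|\le0.35$, the expected
number of solutions with mean $x$ is at most
\[
2^Ne^{-Nx^2/2}\Bigl(\frac{1+x^p}2+O(1/N)\Bigr)^M\le C\,2^{N-M}e^{-0.15Nx^2}.
\]
By Markov's inequality, w.h.p.\ this bound holds for the actual numbers, for all
such $x$ at once, up to a factor $N^2$.

Every $z\in\cC$ extends to the same number $N_0$ of solutions, and
$N_0|\cC|\ge2^{N-M}$. In a uniformly chosen extension, different components of
the free graph are independent. In a tree component every variable is unbiased.
Indeed, each hard clause there has at least two free variables, so every
non-empty product of hard clauses involves at least two free variables. By Lemma
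\ref{local}, the sum of the free variables has second moment $o(N^2)$, uniformly
in $z$. Thus at least half of the extensions of $z$ have mean
$\phi\,r(z)+o(1)$.

For $z\notin\cC_0$ this mean lies in $[-0.35,0.35]$, by (\ref{third}). Therefore
\[
\frac{N_0}2\,\#\{z\in\cC\setminus\cC_0:\ r(z)=r\}
\le N_0\,|\cC|\,e^{-0.15\phi^2Nr^2+o(N)} .
\]
Since $0.15\,\phi^2>1/10$ by (\ref{num}), Lemma \ref{overlap} follows. \qed

\end{document}
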